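\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb}
\usepackage{hyperref}

\let\epsilon\varepsilon
\let\phi\varphi
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\m{\mathfrak m}
\def\p{\mathfrak p}
\def\tN{\tilde N}
\def\hD{\hat\Delta}
\def\hV{\hat V}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\height}{ht}
\DeclareMathOperator{\coker}{coker}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\numberwithin{equation}{section}

\title[Syzygies and twisted mutants]%
  {Syzygies in equivariant cohomology and\\
   mutants of twisted circle bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

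\begin{document}

\begin{abstract}
  We determine all triples $(n,r,k)$ with $k\ge1$ such that a torus of
  rank~$r$ acts effectively on a closed orientable $n$-manifold whose rational
  equivariant cohomology is a non-free syzygy of order exactly~$k$.
  The least dimension for order~$k$ is $4k+3$, compared with $6k+1$ for big
  polygon spaces. We solve the same problem for actions with finitely many
  fixed points. There the bound of Allday, Franz and Puppe on the order can be
  improved, and the least dimension is $4k+6$. The examples are simply
  connected. They are ``mutants'' in which the Hopf bundle is replaced by a
  circle bundle over a non-orientable manifold with boundary.
\end{abstract}

\maketitle

\section{Introduction}

Suppose that the torus $T=(S^1)^r$ acts smoothly on a closed connected
orientable manifold~$X$. The equivariant cohomology $H_T^*(X)$, taken with
rational coefficients, is a finitely generated module over
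$R=H^*(BT)=\Q[t_1,\dots,t_r]$. Allday~\cite{Allday} showed that for $r=2$
this module is free as soon as it is torsion-free, and he asked what happens
in higher rank. Franz and Puppe~\cite{FP} answered the question with their
mutants of compactified representations. These are built from Hopf bundles
and have torsion-free, non-free equivariant cohomology for $r=3$, $5$ and~$9$.
The smallest of them has dimension~$7$.

Torsion-freeness and freeness are the two ends of a scale. A finitely
generated graded $R$-module~$M$ is a \emph{$k$-th syzygy} if it fits into an
exact sequence
\begin{equation}
  0\longrightarrow M\longrightarrow F^1\longrightarrow\cdots\longrightarrow F^k
\end{equation}
with finitely generated free modules~$F^i$. For $k=1$, $2$ and~$r$ this means
that $M$ is torsion-free, reflexive and free, respectively. We say that $M$
\emph{has order~$k$} if it is a $k$-th syzygy, but not a $(k+1)$-st one.
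Such a module is never free.

Allday, Franz and Puppe \cite[Cor.~1.4]{AFP} proved that $H_T^*(X)$ can have
order~$k$ only if $r\ge2k+1$. The mutants and their generalisations
in~\cite{FLM} do not go beyond order~$1$, but Franz~\cite{Franz:big} showed
with his big polygon spaces that the bound is attained for all~$k$. The orders
of all big polygon spaces were then computed by Franz and Huang~\cite{FH}.
The smallest one of order~$k$ has dimension $6k+1$. In the other direction,
Franz \cite[Cor.~1.4]{Franz:quot} ruled out positive orders in dimension~$2r$,
assuming the action to be effective with connected isotropy groups. For
$k\ge2$ these results leave a gap, which grows with~$k$. The problem of
relating the order to the dimension was raised by Franz,
cf.\ the last section of~\cite{Franz:big}. We consider it in the following form.

\begin{question}\label{question}
  In which dimensions and for which ranks does a given order $k\ge1$ occur?
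  Does it occur for actions with finitely many fixed points?
\end{question}

The second part is of interest because it is for isolated fixed points that
the Chang--Skjelbred sequence is most often used. Mutants and big polygon
spaces of positive order have fixed point sets of positive dimension, and we
know of no earlier example with a finite one, even for $k=1$.
We answer both parts completely.

\begin{theorem}\label{main-1}
  Let $k\ge1$. There is a closed connected orientable $n$-manifold~$X$ with an
  effective action of $T=(S^1)^r$ such that $H_T^*(X)$ has order~$k$
  if and only if
  \begin{equation*}
    r\ge 2k+1\qquad\text{and}\qquad n\ge 2r+1.
  \end{equation*}
  In this case $X$ can be chosen simply connected.
\end{theorem}

\begin{theorem}\label{main-2}
  Let $k\ge1$. There is a closed connected orientable $n$-manifold~$X$ with an
  effective action of $T=(S^1)^r$ such that $X^T$ is finite and $H_T^*(X)$ has
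  order~$k$ if and only if
  \begin{equation*}
    r\ge 2k+2,\qquad n\ge 2r+2\qquad\text{and}\qquad\text{$n$ is even.}
  \end{equation*}
  In this case $X$ can be chosen simply connected.
\end{theorem}

The least dimensions for order~$k$ are therefore $4k+3$ and $4k+6$. For
isolated fixed points, Allday's result extends to rank~$3$, and it first fails
for an action of~$(S^1)^4$ on a $10$-manifold. We also obtain a $14$-manifold
which is not equivariantly formal although its equivariant cohomology is that
of its GKM graph, see Remark~\ref{gkm}.

The orbit space of the $7$-dimensional mutant is a $4$-ball, whose boundary
inherits its faces from~$S^2$ through the Hopf map. We replace $S^2$ by a
manifold~$N$ with boundary and the Hopf bundle by a circle bundle over~$N$,
whose fibres are collapsed over~$\partial N$. Whenever the resulting manifold
bounds a rational homology ball, we get two $T$-manifolds, one with fixed
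circles and one with isolated fixed points. Their orders can be read off from
the homology of~$N$. A high order requires this homology to be concentrated
near the middle dimension, which leaves no room for an ordinary Euler class.
The way out is to take $N$ non-orientable, so that the Euler class has twisted
coefficients. This step needs $2$ to be invertible, and we make no claims
about integer coefficients or $2$-tori.

Section~\ref{known} recalls the results we use, and Section~\ref{restrictions}
shows that the conditions in both theorems are necessary. The mutants are
defined in Section~\ref{construction}, and their equivariant cohomology is
studied in Section~\ref{computation}. In Section~\ref{examples} we choose~$N$
and finish the proofs.

\section{Syzygies and the Atiyah--Bredon sequence}\label{known}

All manifolds and actions are smooth, and all (co)homology is rational. We
write $\m\subset R$ for the maximal homogeneous ideal, $H^i_\m(M)$ for local
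cohomology, and $M[j]$ for $M$ with degrees raised by~$j$.

A finitely generated $R$-module~$M$ is a $k$-th syzygy if and only if
\begin{equation}\label{serre}
  \depth M_\p\ge\min(k,\height\p)
  \qquad\text{for all prime ideals $\p\subset R$,}
\end{equation}
see \cite[Sec.~16E]{BV}. Hence a direct sum is a $k$-th syzygy if and only if
each summand is one, and the order is unchanged by extending scalars from $R$
to~$R[t]$.

\begin{lemma}\label{order-depth}
  Let $M$ be a finitely generated graded $R$-module. Assume that the modules
  $H^i_\m(M)$, $i<r$, are finite-dimensional and not all zero. Then the order
  of~$M$ is the least~$i$ such that $H^i_\m(M)\ne0$.
\end{lemma}

\begin{proof}
  By local duality, $\Ext^j_R(M,R)$ has finite length for $j>0$. So $M_\p$ is
  free for $\p\ne\m$. The least~$i$ in question is the depth of~$M_\m$, and
  \eqref{serre} applies.
\end{proof}

Let $X$ be a closed connected orientable $T$-manifold of dimension~$n$, and
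let $X_i$ consist of the orbits of dimension at most~$i$. This filtration
gives a spectral sequence converging to~$H_T^*(X)$. Its first page is the
Atiyah--Bredon complex
\begin{equation}
  AB^i(X)=H_T^{*+i}(X_i,X_{i-1}).
\end{equation}
We augment it by the restriction map $H_T^*(X)\to AB^0(X)=H_T^*(X^T)$, placing
$H_T^*(X)$ at position~$-1$.

\begin{theorem}[{Allday--Franz--Puppe \cite[Thms.~1.1, 1.2]{AFP}}]\label{afp}
  \leavevmode
  \begin{enumerate}
  \item\label{afp-exact} The augmented complex is exact at all positions
    $i\le k-2$ if and only if $H_T^*(X)$ is a $k$-th syzygy.
  \item\label{afp-ext} For the non-augmented complex and all $i\ge0$,
    \begin{equation*}
      H^i(AB^*(X))\cong\Ext_R^i(H_T^*(X),R)[n].
    \end{equation*}
  \end{enumerate}
\end{theorem}

In particular, $H_T^*(X)$ is torsion-free if and only if it injects
into~$H_T^*(X^T)$, and it is free if and only if $H^i(AB^*(X))=0$ for all $i>0$.

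\begin{proposition}[{Franz \cite[Prop.~3.3]{Franz:quot}}]\label{inherit}
  If $H_T^*(X)$ is a $k$-th syzygy and $K\subset T$ a subtorus, then
  $H_{T/K}^*(X^K)$ is a $k$-th syzygy over $H^*(B(T/K))$.
\end{proposition}

\section{Restrictions on rank and dimension}\label{restrictions}

We keep the assumptions on~$X$. The first inequality below is that
of~\cite{AFP}. The second one comes from a parity argument.

\begin{proposition}\label{rank-bound}
  If $H_T^*(X)$ has order $k\ge1$, then $r\ge2k+1$. If in addition
  $H^{\mathrm{odd}}(X^T)=0$, then $n$ is even and $r\ge2k+2$.
\end{proposition}

\begin{proof}
  Put $M=H_T^*(X)$ and consider the spectral sequence above, with
  $E_2^i=\Ext^i_R(M,R)[n]$. The differential
  $\delta_s\colon E_s^i\to E_s^{i+s}$ has degree $1-s$ with respect to the
  grading of these modules. Since $M$ injects into~$H_T^*(X^T)$, we have
  $E_\infty^i=0$ for $i>0$. Since $M$ is not free, $E_2^i\ne0$ for some $i>0$.
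  Hence some $\delta_s\colon E_s^i\to E_s^{i+s}$ with $s\ge2$ is non-zero.

  If $k\ge2$, then Theorem~\ref{afp}\,\eqref{afp-exact} gives
  $E_2^0=E_\infty^0$ and $E_2^1=\dots=E_2^{k-2}=0$. So $i\ge k-1$ in any case.
  On the other hand, $M$ has depth at least~$k$, hence projective dimension at
  most $r-k$. Thus $i+s\le r-k$, and
  \begin{equation}
    r\ge 2k-1+s.
  \end{equation}

  Assume now $H^{\mathrm{odd}}(X^T)=0$. Then $M$ lies in even degrees. The set
  $X^T$ is non-empty, and its components are closed, orientable and of even
  codimension, so that $n$ is even. Consequently, every $E_2^i$ lies in even
  degrees. This forces $s$ to be odd, whence $s\ge3$.
\end{proof}

For connected isotropy groups the next statement is
\cite[Cor.~1.4]{Franz:quot}. We need it without that hypothesis and therefore
include a proof. It adapts ideas from \cite{MP} and~\cite{Franz:quot}.

\begin{proposition}\label{dim-bound}
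  If the action is effective and $H_T^*(X)$ is torsion-free, but not free,
  then $n\ge2r+1$.
\end{proposition}

\begin{proof}
  There is a fixed point, and its tangent representation is faithful. Hence
  $n\ge2r$. Assume $n=2r$. Then $X^T$ is finite, and the $r$~weights at each
  fixed point are linearly independent. We show that $H_T^*(X)$ is free.

  Call $F=X_F/T$ a face if $X_F$ is a component of the fixed point set of some
  subtorus. Let $K_F$ be the largest subtorus fixing~$X_F$, say of corank~$i$.
  By Proposition~\ref{inherit}, $H^*_{T/K_F}(X_F)$ is torsion-free. In
  particular, $X_F$ contains a fixed point. It follows that $\dim X_F=2i$ and
  that the weights of~$K_F$ normal to~$X_F$ form a basis of~$H^2(BK_F)$.

  Let $F^\circ\subset F$ be the set of $i$-dimensional orbits. By the slice
  theorem and the independence of the weights, $(F,F^\circ)$ looks locally like
  \begin{equation}
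    \bigl([0,\infty)^s,(0,\infty)^s\bigr)\times\R^{i-s}/\Gamma
  \end{equation}
  for a finite linear group~$\Gamma$. Hence the composition
  $H^*(F)\to H^*_{T/K_F}(X_F)\to H^*(F^\circ)$ is an isomorphism. A class of
  positive degree pulled back from~$F$ vanishes on the finite set~$X_F^T$, so
  it is zero in the middle term. Thus $F$ and $F^\circ$ are acyclic. As
  $F^\circ$ is an orientable orbifold, $H_c^*(F^\circ)\cong\Q[i]$.

  The faces therefore behave like cells of~$X/T$, and
  \begin{equation}
    AB^i(X)=\bigoplus_{\dim F=i}H_c^i(F^\circ)\otimes H^*(BK_F).
  \end{equation}
  By $R$-linearity, the differential is given by the cellular coboundary
  of~$X/T$ and the restriction maps between the rings~$H^*(BK_F)$. Parametrise
  the circle~$K_{F'}$ for each facet~$F'$. Then $H^*(BK_F)$ becomes the
  polynomial ring on the facets containing~$F$, and the restriction maps set
  some variables to zero. So $AB^*(X)$ splits into summands indexed by
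  monomials in the facets. Each summand is the cellular cochain complex of the
  intersection of the facets occurring in the monomial. This intersection is a
  disjoint union of faces. Hence $H^i(AB^*(X))=0$ for $i>0$.
\end{proof}

\section{Mutants of twisted circle bundles}\label{construction}

\subsection{The data}\label{data}

Let $N$ be a compact connected manifold of dimension $m\ge2$ with non-empty
boundary, and let $h\colon N\to[0,\infty)$ be a function which vanishes
exactly on~$\partial N$ and has non-zero differential there. Let
$\pi\colon E\to N$ be a Euclidean plane bundle \emph{with orientable total
space}. Then
\begin{equation}\label{Sigma}
  \Sigma=\{\,w\in E : |w|^2=h(\pi w)\,\}
\end{equation}
is a closed manifold of dimension $m+1$, namely the boundary of the disc
bundle of~$E$ with its corners rounded. We assume given a compact orientable
manifold~$B$ such that
\begin{equation}\label{filling}
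  \partial B=\Sigma\qquad\text{and}\qquad\tilde H^*(B)=0.
\end{equation}
Finally, we fix $d\in\{1,2\}$ and set
\begin{equation}
  r=m+2-d,\qquad T=(S^1)^r,\qquad G=S^1\times T.
\end{equation}
The mutant will be a closed $T$-manifold of dimension $m+2+r=2r+d$
containing $B\times T$.

Let $\tN\to N$ be the orientation cover, with deck transformation~$\tau$.
An orientation of the manifold~$E$ orients the fibres of its
pull-back~$\tilde E$ to~$\tN$. This makes $\tilde E$ a Hermitian line bundle,
on which $\tau$ acts \emph{antilinearly}. Let $S\subset\tilde E$ be the unit
circle bundle and $\tilde\Sigma\subset\tilde E$ the preimage of~$\Sigma$.
We keep the letters $\pi$ and~$h$ for the lifted maps.

Take the barycentric subdivision of a smooth triangulation of~$N$ and lift it
to a triangulation~$\Delta$ of~$\tN$, with vertex set~$V$. Give the barycentre
of a $j$-simplex the colour $j+1$. The colouring $c\colon V\to\{1,\dots,m+1\}$
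is $\tau$-invariant and injective on each simplex, and the colour $m+1$ does
not occur in~$\partial\Delta$. Let $\hD$ be the union of~$\Delta$ and the cone
over~$\partial\Delta$ with a new vertex~$o$, and put $\hV=V\cup\{o\}$ and
$\tau o=o$.

\subsection{Smooth dual cells}

As in Davis's work~\cite{Davis}, the faces will come from the cells dual to a
triangulation. We need these cells to be cut out by smooth functions. For a
family $\psi=(\psi_v)_{v\in V}$ of functions on~$\tN$ and
$\emptyset\ne\sigma\subset V$, put
\begin{equation}
  D_\sigma(\psi)=\bigl\{\,q\in\tN :
  \text{$\psi_v(q)=\max\nolimits_{w\in V}\psi_w(q)$ for all $v\in\sigma$}\,\bigr\}.
\end{equation}
Let $b=(b_v)$ be the barycentric coordinates. Then $D_\sigma(b)$ is the dual
cell of~$\sigma$ if $\sigma\in\Delta$, and it is empty otherwise. Likewise,
$D_\sigma(b)\cap\partial\tN$ is a cell if $\sigma\in\partial\Delta$ and empty
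otherwise.

\begin{lemma}\label{smoothing}
  There are smooth functions $\phi_v\colon\tN\to[0,1]$ with
  $\phi_{\tau v}=\phi_v\circ\tau$ such that the following holds for all
  $\sigma\subset V$ and $v_0\in\sigma$.
  \begin{enumerate}
  \item\label{smooth-1} There are homeomorphisms
    $D_\sigma(\phi)\approx D_\sigma(b)$ and
    $D_\sigma(\phi)\cap\partial\tN\approx D_\sigma(b)\cap\partial\tN$.
  \item\label{smooth-2} The functions $\phi_v-\phi_{v_0}$,
    $v\in\sigma\setminus\{v_0\}$, have independent differentials at each point
    of~$D_\sigma(\phi)$. At boundary points this also holds for their
    restrictions to~$\partial\tN$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  The $b_v$ are Lipschitz, and smooth on each closed simplex. Mollify them at
  scale~$\eta$ in finitely many charts, with one-sided kernels at the boundary,
  and patch the results with a fixed partition of unity. We do this for one
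  vertex in each $\tau$-orbit and use $\tau$ for the other. The resulting
  functions $\phi_v$ tend uniformly to~$b_v$ as $\eta\to0$. Moreover, if $\xi$
  is a smooth vector field and $|\xi b_v-\kappa|\le\delta$ almost everywhere
  near a point, for constants $\kappa$ and $\delta>0$, then
  $|\xi\phi_v-\kappa|\le2\delta$ on a smaller neighbourhood for all
  small~$\eta$. Indeed, up to an error~$O(\eta)$, the values of~$\xi\phi_v$
  are averages of nearby values of~$\xi b_v$. Set $\psi^s=(1-s)b+s\phi$ for
  $s\in[0,1]$.

  Let $q$ lie in the open simplex $\rho=\{w_0,\dots,w_l\}$. Choose coordinates
  $(\alpha,\beta)\in\R^l\times\R^{m-l}$ near~$q$ such that $\rho$ is given by
  $\beta=0$, and $\alpha_i=b_{w_i}-b_{w_0}$ on~$\rho$. If $q\in\partial\tN$,
  then $\beta$ ranges over a half-space. Since $\partial/\partial\alpha_j$ is
  tangent to~$\rho$, the derivative $\partial b_v/\partial\alpha_j$ at~$q$ is
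  the same in all simplices containing~$\rho$. Hence the following holds on a
  fixed box around~$q$, for all small~$\eta$ and all~$s$. The maximum of
  the~$\psi^s_w$ is attained only for $w\in\rho$, and the map
  \begin{equation}
    \Psi^s=(\psi^s_{w_i}-\psi^s_{w_0})_{1\le i\le l}
  \end{equation}
  differs from~$\alpha$ by a map which is $\frac12$-Lipschitz in~$\alpha$.
  By the contraction principle, $(\Psi^s,\beta,s)$ is a topological chart of
  $\tN\times[0,1]$, and $(\Psi^1,\beta)$ is a smooth chart of~$\tN$. In these
  coordinates $D_\sigma(\psi^s)$ is empty if $\sigma\not\subset\rho$.
  Otherwise it is given by linear equations and inequalities in the first
  $l$~coordinates which do not depend on~$s$.

  Finitely many boxes cover~$\tN$, so one $\eta$ serves for all of them. This
  proves~\eqref{smooth-2}. It also shows that the projection of
  $\{(q,s):q\in D_\sigma(\psi^s)\}$ to $[0,1]$ is a proper topological
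  submersion whose fibres are manifolds with boundary. Such a map is a fibre
  bundle \cite[\S6]{Siebenmann}. The same applies in~$\partial\tN$, which
  gives~\eqref{smooth-1}.
\end{proof}

On $\tN\times(-\infty,2]$ define $f_v(q,y)=y-\phi_v(q)$ for $v\in V$, and
$f_o(q,y)=h(q)$. Let $C$ be the compact set where all these functions are
non-negative. By Lemma~\ref{smoothing}\,\eqref{smooth-2}, those vanishing at a
given point of~$C$ have independent differentials there. For
$\sigma\subset\hV$ let
\begin{equation}
  C_\sigma=\{\,(q,y)\in C : f_v(q,y)=0\iff v\in\sigma\,\}.
\end{equation}
By Lemma~\ref{smoothing}\,\eqref{smooth-1}, this set is empty unless
$\sigma\in\hD$, and
\begin{equation}\label{contractible}
  \text{$C_\sigma$ is contractible if $\sigma\in\hD$ and $\sigma\not\subset\{o\}$.}
\end{equation}
For in this case it is the interior of a manifold with corners of dimension
$m+1-|\sigma|$ which is homeomorphic to $D_\sigma(\phi)$ or, if $o\in\sigma$,
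to $D_{\sigma\setminus\{o\}}(\phi)\cap\partial\tN$.

\subsection{The mutant}

We use the quotient construction of toric topology \cite{DJ},~\cite{BP}, in a
way compatible with~$\tau$. Choose signs $\epsilon_v=\pm1$ for $v\in V$ such
that $\epsilon_{\tau v}=-\epsilon_v$, and set $\epsilon_o=1$. Let
$e_1,\dots,e_r$ be the standard basis of~$\Z^r$, and put $e_{r+1}=0$. Define
vectors in $\Z\times\Z^r$ by
\begin{equation}\label{lambda}
  \lambda_o=(1,0),\qquad
  \lambda_v=\begin{cases}
    (0,e_{c(v)}) & \text{if $d=1$,}\\
    (\epsilon_v,e_{c(v)}) & \text{if $d=2$}
  \end{cases}
  \qquad(v\in V).
\end{equation}
For each $\sigma\in\hD$ the vectors $\lambda_v$, $v\in\sigma$, are part of a
lattice basis. For $d=2$ this uses that $o$ is not adjacent to a vertex of
colour $m+1=r+1$. Thus the homomorphism
\begin{equation}
  \lambda\colon L=(S^1)^{\hV}\to G
\end{equation}
given by these vectors is injective on each coordinate subtorus
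$L_\sigma=(S^1)^\sigma$, $\sigma\in\hD$.

Let
\begin{equation}
  Z=\bigl\{\,(p,g,y,z)\in S\times T\times(-\infty,2]\times\C^{\hV} :
  \text{$|z_v|^2=f_v(\pi p,y)$ for all $v\in\hV$}\,\bigr\}.
\end{equation}
Attaching an outer collar to~$\tN$ on which $h<0$ does not change~$Z$, and the
defining equations are regular by the independence of the differentials noted
above. So $Z$ is a compact manifold with boundary $\{y=2\}$. The torus~$G$
acts freely on $S\times T$, hence on~$Z$. We let $l\in L$ act on~$z$
coordinatewise and on $(p,g)$ by~$\lambda(l)^{-1}$. This action is free as
well. Hence
\begin{equation}
  Y=Z/L
\end{equation}
is a $G$-manifold of dimension $m+2+r$, with isotropy group
$\lambda(L_\sigma)$ over~$C_\sigma$.

Define an involution of~$Z$ by
\begin{equation}\label{tau}
  \tau(p,g,y,z)=(\tau p,g,y,z'),\qquad
  z'_o=\bar z_o,\quad z'_{\tau v}=z_v\quad(v\in V).
\end{equation}
It commutes with~$T$ and inverts the first factor of~$G$. Changing the sign of
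the first coordinate of $\Z\times\Z^r$ takes $\lambda_o$ to~$-\lambda_o$, and
$\lambda_v$ to~$\lambda_{\tau v}$ for $v\in V$. Hence $\tau$ normalises the
action of~$L$ and descends to~$Y$. It acts freely there because it does so
on~$\tN$.

Let $U\subset Y$ be the open set where $z_v\ne0$ for all $v\in V$. Using~$L$
to make these coordinates positive and setting $w=z_op$, we find
\begin{equation}\label{U}
  U=\bigl\{\,(w,y)\in\tilde\Sigma\times\R :
  \max\nolimits_v\phi_v(\pi w)<y\le2\,\bigr\}\times T,
\end{equation}
where $\tau$ acts on~$w$ only. So $U/\tau$ is a collar of
$\partial(Y/\tau)=\Sigma\times T$. The \emph{mutant} is the closed $T$-manifold
\begin{equation}
  X=Y/\tau\;\cup_{\Sigma\times T}\;(B\times T).
\end{equation}
Its open subset $X^\circ=U/\tau\cup(B\times T)$ is equivariantly diffeomorphic
to $(B\setminus\partial B)\times T$.

\begin{proposition}\label{geometry}
  The mutant~$X$ is connected, orientable and of dimension $2r+d$. It is simply
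  connected if $B$ is. The action is effective and has fixed points. For $d=1$
  the set $X^T$ is a union of circles. For $d=2$ it is finite, and any $r$ of
  the $r+1$ weights at a fixed point form a basis of the weight lattice.
\end{proposition}

\begin{proof}
  The $T$-fixed points lie over those $C_\sigma$ for which
  $T\subset\lambda(L_\sigma)$. For $d=1$ this means that $\sigma$ is an
  $m$-simplex of~$\Delta$. Then $C_\sigma$ is a point, and the $G$-orbit over
  it is a circle. For $d=2$ no $\lambda_v$ is tangent to~$T$, so the condition
  becomes $\lambda(L_\sigma)=G$. Then $\sigma$ is an $m$-simplex of~$\hD$, and
  a single point of~$Y$ lies over~$C_\sigma$. The weights $\chi_v$ of~$G$ at
  this point form the basis dual to $(\lambda_v)_{v\in\sigma}$. The kernel of
  the restriction to~$T$ is generated by $\sum_{v\in\sigma}\epsilon_v\chi_v$,
  which gives the claim about weights.

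  The complement of~$X^\circ$ is a finite union of closed submanifolds of
  codimension~$2$. Hence $X$ is connected and orientable, the action is
  effective, and $\pi_1(B)\times\pi_1(T)\to\pi_1(X)$ is onto. The factor
  $\pi_1(T)$ maps trivially because there is a fixed point.
\end{proof}

\section{Computing the syzygy order}\label{computation}

\begin{theorem}\label{local-cohomology}
  Let $X$ be the mutant associated with $(N,E,B)$ and $d\in\{1,2\}$. For
  $0\le i<r$ there is an isomorphism of graded vector spaces
  \begin{equation*}
    H^i_\m(H_T^*(X))\cong\tilde H^{i-1}(N)\oplus H_{r-i}(N)[d],
  \end{equation*}
  where the (co)homology groups of~$N$ are placed in degree~$0$.
\end{theorem}

The proof occupies this section. We first describe the $G$-equivariant
cohomology of $(Y,U)$ by a face ring, as is customary for orbit spaces with
acyclic proper faces, cf.~\cite{MP},~\cite{AMPZ}. Then we restrict to~$T$ and
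take $\tau$-invariants. The eigenspaces of~$\tau$ are indicated by
superscripts~$\pm$. Transfer and Lefschetz duality give
\begin{equation}\label{eigenspaces}
  H^j(\tN)^+\cong H^j(N),\qquad H^j(\tN,\partial\tN)^-\cong H_{m-j}(N).
\end{equation}

\subsection{Reduction to face rings}

The face ring $\Q[\Gamma]$ of a simplicial complex~$\Gamma$ has a
generator~$x_v$ of degree~$2$ for each vertex, and the monomials supported on
simplices form a basis. For a subcomplex $\Gamma'$ let $\Q[\Gamma,\Gamma']$ be
the kernel of $\Q[\Gamma]\to\Q[\Gamma']$. Every complex contains the empty
simplex, so that $\Q[\Gamma,\emptyset]$ is the part of~$\Q[\Gamma]$ of
positive degree. Put
\begin{equation}
  I=\Q[\hD,o].
\end{equation}
This is the ideal generated by the $x_v$ with $v\in V$. We write
$H^*(BG)=\Q[u,t_1,\dots,t_r]$, where $u$ belongs to the first factor of~$G$.

\begin{lemma}\label{face-ring}
  There is an isomorphism $H_G^*(Y,U)\cong I$ under which $t_j$ and~$u$ act as
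  multiplication by
  \begin{equation*}
    t_j=\sum_{c(v)=j}x_v,\qquad
    u=\begin{cases}
      x_o & \text{if $d=1$,}\\
      x_o+\sum_{v\in V}\epsilon_vx_v & \text{if $d=2$.}
    \end{cases}
  \end{equation*}
  The involution is given by $\tau x_o=-x_o$ and $\tau x_v=x_{\tau v}$ for
  $v\in V$. In particular, $\tau u=-u$.
\end{lemma}

\begin{proof}
  Let $Y'=Z/G$, and let $U'\subset Y'$ correspond to~$U$. Since both $G$
  and~$L$ act freely on~$Z$, we have $H_G^*(Y,U)=H_L^*(Y',U')$. The
  manifold~$Y'$ is the union of the strata $Y'_\sigma=C_\sigma\times L/L_\sigma$,
  $\sigma\in\hD$. Similarly, let $\Omega_\sigma\subset\C^{\hV}$ be the set
  where exactly the coordinates in~$\sigma$ vanish, and let $\Omega$ be the
  open set $\bigcup_{\sigma\in\hD}\Omega_\sigma$. One has
  $H_L^*(\Omega)=\Q[\hD]$ as a quotient of~$H^*(BL)$, see \cite[Ch.~4]{BP},
  and hence $H_L^*(\Omega,\Omega_\emptyset\cup\Omega_{\{o\}})=I$.

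  The equivariant map $z\colon Y'\to\Omega$ is transverse to
  each~$\Omega_\sigma$, with preimage~$Y'_\sigma$, and $U'$ is the preimage of
  $\Omega_\emptyset\cup\Omega_{\{o\}}$. For $\sigma\not\subset\{o\}$ the map
  $Y'_\sigma\to\Omega_\sigma$ is an equivariant homotopy equivalence
  by~\eqref{contractible}. Add these strata one at a time, in order of
  increasing~$|\sigma|$. The Thom isomorphism and the five lemma then show
  that $z^*\colon I\to H_L^*(Y',U')$ is an isomorphism. The action of~$\tau$
  can be read off from~\eqref{tau}.

  The classes $u$ and~$t_j$ act as the $L$-equivariant characteristic classes
  of the principal $G$-bundle $Z\to Y'$. This bundle is pulled back from
  $S\times T\to\tN$, on which $L$ acts through~$\lambda^{-1}$. With a suitable
  common sign for the generators~$x_v$, we therefore get the stated formulas,
  except that $u$ contains an additional term~$e$ pulled back from~$H^2(\tN)$.
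  By~\eqref{contractible}, $e$ restricts to zero on $Y'_\sigma$ for
  $\sigma\not\subset\{o\}$. Since $I$ injects into the sum of the rings
  $H_L^*(Y'_\sigma)=\Q[x_v:v\in\sigma]$ for these~$\sigma$, the class~$e$
  annihilates~$I$.
\end{proof}

Let $J\subset I$ be the kernel of multiplication by~$u$, and put
$M'=H_T^*(X,X^\circ)$. By excision and transfer, $M'=H_T^*(Y,U)^+$. The map of
Borel constructions $Y_T\to Y_G$ is a circle bundle with Euler class~$u$, and
$\tau$ reverses the orientation of its fibres. As $I$ lies in even degrees,
the Gysin sequence identifies the even and the odd part of~$M'$:
\begin{equation}\label{gysin}
  M'\cong(I/uI)^+\oplus J^-[1].
\end{equation}

The restrictions of $u,t_1,\dots,t_r$ to any simplex of~$\hD$ span all linear
forms on it, because the corresponding $\lambda_v$ are independent. Hence
$\Q[\hD]/(u)$ is finite over~$R$. The local cohomology of $I/uI$ and~$J$ can
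therefore be computed from the \v Cech complex on the variables~$x_v$, and
this is compatible with~$\tau$. We denote the cohomology of that complex
by~$H^i_x$.

\subsection{Local cohomology}

We recall the computation behind Hochster's formula
\cite[Sec.~5.3]{BH}, for a pair $(\Gamma,\Gamma')$. Let $\alpha$ be a
multidegree, and let $\sigma$ and $\sigma'$ be the sets of vertices where it
is negative and positive, respectively. In multidegree~$\alpha$, the $i$-th
term of the \v Cech complex of $\Q[\Gamma,\Gamma']$ has one basis element
$x^\alpha[\rho]$ for each set $\rho\supset\sigma$ of $i$~vertices such that
$\rho\cup\sigma'\in\Gamma\setminus\Gamma'$. If $\sigma'\ne\emptyset$, then
adding and removing a fixed vertex of~$\sigma'$ shows that this complex is
acyclic. Otherwise we obtain
\begin{equation}\label{hochster}
  H^i_x(\Q[\Gamma,\Gamma'])_\alpha=x^\alpha\,H_c^{i-1}(O_\sigma),
\end{equation}
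where $O_\sigma$ is the union of the open simplices of
$\Gamma\setminus\Gamma'$ having $\sigma$ as a face. This identification is
natural with respect to automorphisms of the pair.

We claim that for $i<r$,
\begin{equation}\label{claim}
  H^i_\m(M')\cong H^{i-1}(N)\oplus H_{r-i}(N)[d].
\end{equation}

\subsubsection*{Case $d=1$}

Here $r=m+1$ and $u=x_o$, so that
\begin{equation}
  I/uI=\Q[\Delta,\emptyset],\qquad J=\Q[\Delta,\partial\Delta].
\end{equation}
For both pairs and $\emptyset\ne\sigma\in\Delta$, the set $O_\sigma$ is
homeomorphic to~$\R^m$ or to a closed half-space. For $i\le m$, only
$\alpha=0$ therefore contributes to~\eqref{hochster}, and
\begin{equation}
  H^i_x(I/uI)=H^{i-1}(\tN),\qquad H^i_x(J)=H^{i-1}(\tN,\partial\tN).
\end{equation}
Now \eqref{claim} follows from \eqref{eigenspaces} and~\eqref{gysin}.

\subsubsection*{Case $d=2$}

Here $r=m$. Since $u$ restricts non-trivially to each non-empty simplex, we
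have $J=0$. Away from~$o$, the space $|\hD|$ is a PL~manifold without
boundary. For the pair $(\hD,o)$ we thus have $O_\sigma\approx\R^m$ for all
simplices $\sigma\not\subset\{o\}$. Hence for $i\le m$,
\begin{equation}
  H^i_x(I)=H^{i-1}(\hD,o)\oplus
  \bigoplus_{l\ge1}x_o^{-l}\,H^{i-1}(\hD,\Delta\cup o).
\end{equation}
The multigrading shows that the $x_v$ with $v\in V$ act trivially on this
module, so that $u$ acts like~$x_o$. Consider the $\tau$-equivariant map
$H^i_x(uI)\to H^i_x(I)$ induced by the inclusion. It is bijective in negative
degrees. In degree~$0$ it is the natural map
\begin{equation}
  j_i\colon H^{i-1}(\hD,\Delta\cup o)\to H^{i-1}(\hD,o).
\end{equation}
Here $\tau$ acts in the natural way on the source, too, because $ux_o^{-1}$ is
invariant. In positive degrees the target vanishes, and the source is
$u\,H^{i-1}(\hD,o)$, which lies in degree~$2$.

For $i<m$ the long exact sequence of $0\to uI\to I\to I/uI\to0$ now shows that
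$H^i_x(I/uI)$ lies in degrees $0$ and~$2$. In degree~$0$ it is an extension of
$\ker j_{i+1}$ by $\coker j_i$. The same is true of $H^{i-1}(\Delta)$, by the
exact sequence of the triple $(\hD,\Delta\cup o,o)$. Since
$H^*(\hD,o)=H^*(\tN,\partial\tN)$, we get an isomorphism of graded
representations of~$\tau$,
\begin{equation}
  H^i_x(I/uI)\cong H^{i-1}(\tN)\oplus u\,H^i(\tN,\partial\tN).
\end{equation}
Taking invariants and using $\tau u=-u$ and~\eqref{eigenspaces} gives~\eqref{claim}.

\begin{proof}[Proof of Theorem~\ref{local-cohomology}]
  Put $M=H_T^*(X)$. By~\eqref{filling} we have $H_T^*(X^\circ)=H^*(B)=\Q$, so
  that there is an exact sequence
  \begin{equation}
    0\longrightarrow M'\longrightarrow M\longrightarrow\Q\longrightarrow0.
  \end{equation}
  Because $X$ has a fixed point, $1\in M$ is not a torsion element, and
  $H^0_\m(M)\to\Q$ is zero. Hence $H^i_\m(M)=H^i_\m(M')$ for $i\ne1$, and
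  $H^1_\m(M)$ is the quotient of~$H^1_\m(M')$ by a copy of~$\Q$ in degree~$0$.
  This turns $H^{i-1}(N)$ in~\eqref{claim} into $\tilde H^{i-1}(N)$.
\end{proof}

\begin{remark}
  The Euler class of~$E$ does not appear in the result. It enters only through
  the existence of~$B$.
\end{remark}

\section{Realising all orders}\label{examples}

\subsection{A twisted substitute for the Hopf bundle}

\begin{proposition}\label{existence}
  For every $a\ge1$ there are data $(N,E,B)$ as in Section~\ref{data} such that
  $\dim N=2a+2$, the manifold~$B$ is simply connected, and $\tilde H_*(N)$ is
  $4$-dimensional and concentrated in degree $a+2$.
\end{proposition}

\begin{proof}
  Let $\tau$ act on $S^a\times S^a$ by a reflection in each factor, and let $P$
  be the complement of an invariant open ball around a fixed point. Then $\tau$
  preserves the orientation of~$P$ and acts as~$-1$ on
  \begin{equation}\label{P}
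    H^a(P,\partial P)\stackrel{\cong}\longrightarrow H^a(P)=\tilde H^*(P)\cong\Q^2.
  \end{equation}
  Let $\tau$ act on~$S^2$ antipodally, and on the tangent bundle $TS^2$ by the
  differential. Set
  \begin{equation}
    N_0=(S^2\times P)/\tau,\qquad E_0=(TS^2\times P)/\tau.
  \end{equation}
  The total space of~$E_0$ is orientable because $\tau$ reverses the
  orientations of both the base and the fibres of~$TS^2$. The Euler class
  $e\in H^2(S^2)$ is non-zero, and $\tau$ changes the sign of~$e$ and of the
  Thom class~$\theta$. If $W$ denotes the disc bundle of~$E_0$, then taking
  invariants gives
  \begin{align}
    H^*(W)=H^*(N_0)&=\Q\oplus e\,H^a(P),\\
    H^*(W,\partial W)&=\theta\,H^a(P,\partial P)\oplus\theta e\,H^{2a}(P,\partial P).
  \end{align}
  The map $H^*(W,\partial W)\to H^*(W)$ replaces $\theta$ by~$e$.
  By~\eqref{P} it is bijective in degree $a+2$. Hence $\Sigma_0=\partial W$ is
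  a rational homology sphere.

  Let $N$ be the boundary connected sum obtained by gluing two copies of~$N_0$
  by the identity along a disc in~$\partial N_0$, and glue two copies of~$E_0$
  in the same way to get~$E$. Then $N$ has the required homology. The disc
  bundle of~$E$ consists of two copies of~$W$, glued by the identity along a
  ball in~$\partial W$. It is orientable, and its boundary~$\Sigma$ is the
  double of~$\dot\Sigma_0$, the complement of an open ball in~$\Sigma_0$. So
  $\Sigma$ is the boundary of $B_0=\dot\Sigma_0\times[0,1]$, with corners
  rounded. This manifold is orientable and acyclic, of dimension
  $\ell=2a+4\ge6$.

  It remains to kill the fundamental group. Surgery on $\nu$~circles in the
  interior which generate $\pi_1(B_0)$ gives a simply connected
  manifold~$B_1$. In degrees $\le\ell-3$ it has the homology of~$B_0$ with
  $\nu$~two-cells attached. Its reduced homology in this range is therefore
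  $H_2(B_1)\cong\Q^\nu$. Represent a basis by disjoint embedded $2$-spheres
  whose integral classes are divisible by~$2$, so that their normal bundles are
  trivial. Surgery on them gives a simply connected manifold~$B$ with boundary~$\Sigma$.
  Its reduced homology vanishes in degrees $\le\ell-4$, and in particular
  below~$\ell/2$. Since $\Sigma$ is a rational homology sphere, it vanishes
  above~$\ell/2$ by Lefschetz duality. Finally, $\chi(B)=1+2\nu-2\nu=1$, so
  that $B$ is acyclic.
\end{proof}

\subsection{The minimal examples}

\begin{theorem}\label{minimal}
  Let $k\ge1$ and $d\in\{1,2\}$. There is a closed simply connected
  manifold~$X$ of dimension $4k+3d$ with an effective action of the torus~$T$
  of rank $2k+d$ such that $H_T^*(X)$ has order~$k$. For $d=2$ the fixed point
  set is finite.
\end{theorem}

\begin{proof}
  For $k=d=1$ we take the mutant~$Z_2$ of Franz and Puppe. It is a simply
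  connected $7$-manifold with an effective action of~$(S^1)^3$ and equivariant
  cohomology $R\oplus\m[1]\oplus R[6]\oplus R[7]$, see \cite[Secs.~4, 5, 7]{FP}.
  This module has order~$1$.

  In all other cases $a=k+d-2$ is positive. Let $X$ be the mutant associated
  with~$d$ and the data from Proposition~\ref{existence}. Then
  $r=2a+4-d=2k+d$, and Proposition~\ref{geometry} gives the geometric
  assertions. The reduced homology of~$N$ lies in degree $k+d$. By
  Theorem~\ref{local-cohomology} we get for $i<r$
  \begin{equation}
    H^i_\m(H_T^*(X))\cong\begin{cases}
      \Q^4[d] & \text{if $i=k$,}\\
      \Q^4 & \text{if $i=k+d+1$,}\\
      0 & \text{otherwise.}
    \end{cases}
  \end{equation}
  So the order is~$k$ by Lemma~\ref{order-depth}.
\end{proof}

\begin{remark}\label{gkm}
  Let $d=2$. The weights at each fixed point are pairwise independent by
  Proposition~\ref{geometry}. By Proposition~\ref{inherit}, each component of
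  the fixed point set of a subtorus meets~$X^T$. Hence $X_1$ is a finite union
  of $2$-spheres joining the fixed points, and $X$ has a GKM graph. For
  $k\ge2$, Theorem~\ref{afp}\,\eqref{afp-exact} says that the Chang--Skjelbred
  sequence is exact, so that $H_T^*(X)$ is the equivariant cohomology of this
  graph. Nevertheless it is not free, and therefore $H^{\mathrm{odd}}(X)\ne0$.
  The case $k=2$ is an action of~$(S^1)^6$ in dimension~$14$.
\end{remark}

\subsection{Larger ranks and dimensions}

\begin{proof}[Proof of Theorems~\ref{main-1} and~\ref{main-2}]
  The conditions are necessary by Propositions \ref{rank-bound}
  and~\ref{dim-bound}. For the converse, let $X$ be a simply connected example
  of dimension~$n$, rank~$r$ and order~$k$. Each of the following operations
  produces another simply connected example of order~$k$.

  (a) Let $T\times S^1$ act on $X\times S^2$, the new circle rotating~$S^2$.
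  The equivariant cohomology is $H_T^*(X)\otimes\Q[t]\otimes H^*(S^2)$. This
  replaces $(n,r)$ by $(n+2,r+1)$.

  (b) Let $T$ act diagonally on $X\times S^2$, rotating $S^2$ through a
  non-trivial character. The equivariant cohomology is
  $H_T^*(X)\oplus H_T^*(X)[2]$. This replaces $(n,r)$ by $(n+2,r)$.

  (c) Let $\dot X$ be the complement of an invariant open ball around a fixed
  point, and let $X'$ be the boundary of $\dot X\times D^2$, with trivial action
  on~$D^2$ and corners rounded. It is simply connected by van Kampen's theorem.
  The projection $X'\to\dot X$ has an equivariant section, so the exact
  sequence of the pair $(\dot X\times D^2,X')$ gives
  \begin{equation}
    H_T^*(X')\cong H_T^*(\dot X)\oplus H_T^*(\dot X,\partial\dot X)[1].
  \end{equation}
  Restriction to the fixed point shows
  $H_T^*(X)\cong R\oplus H_T^*(\dot X,\partial\dot X)$. Integration over~$X$
  splits the map $R[n]\cong H_T^*(X,\dot X)\to H_T^*(X)$, so that also
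  $H_T^*(X)\cong R[n]\oplus H_T^*(\dot X)$. Hence $H_T^*(X')$ has order~$k$.
  This replaces $(n,r)$ by $(n+1,r)$.

  Starting from Theorem~\ref{minimal} with $d=1$, operations (a) and~(c) reach
  all pairs $(n,r)$ allowed by Theorem~\ref{main-1}. Operations (a) and~(b)
  keep the fixed point set finite. Starting from $d=2$, they reach all pairs
  allowed by Theorem~\ref{main-2}.
\end{proof}

\end{document}
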